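# Matching growth rates for shape-dependent fragmentations in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Callegaro and Roberts obtained almost sure growth rates along paths for one fragmentation process of rectangles, excluding a critical case. We prove matching upper and lower bounds with a single rate function and no excluded case. The result covers all monotone planar splitting rules of class (A) below, and all power-law rules in every dimension. It answers their question on critical open sets. For their rule we also determine the growth rate of the whole population, the shape of a typical fragment and the shape of the thinnest fragments.

## 1. Model and results

### 1.1 The model

Let $d\ge2$, $O=(0,\infty)^d$ and $|z|=\sum_i|z_i|$. A box with sides $s_1,\dots,s_d$ is a particle at the point $z_i=1-\log s_i$.

A *rule* is a locally Lipschitz map $r:O\to O$ such that $r(cz)=r(z)$ for $c>0$, and $R:=|r|\ge R_0>0$. Put $p=r/R$. The process starts with one particle at $\mathbf 1=(1,\dots,1)$. At rate $r_i(z)$, a particle at $z$ is replaced by two particles at $z-\mathbf e_i\log U$ and $z-\mathbf e_i\log(1-U)$, where $U$ is an independent uniform variable on $(0,1)$.

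We treat two classes of rules. In both, the total rate $R$ is otherwise arbitrary and may be unbounded.

* **(A)** $d=2$, and $p_1$ is a nondecreasing function of $z_2/z_1$ with limits $0$ and $1$.
* **(B)** $d\ge2$, and $p_i(z)=c_iz_i^{-\alpha}/\sum_jc_jz_j^{-\alpha}$ for some $\alpha,c_1,\dots,c_d>0$.

The *CR rule* of Callegaro and Roberts [1] is $r_i(z)=\max(z_1,z_2)/z_i-\frac12$. It belongs to (A), and its total rate is $R=\max(z_1/z_2,z_2/z_1)$. Both classes satisfy
$$\sup\{p_i(z):1\le i\le d,\ z_i>m\min_jz_j\}\longrightarrow0\qquad(m\to\infty).\tag{1}$$
In both there is a unique $\theta^*$ with $p(\theta^*)=\theta^*$. In (A) this follows from monotonicity, and in (B) we have $\theta_i^*\propto c_i^{1/(1+\alpha)}$.

Let $E$ be the space of nondecreasing càdlàg functions on $[0,1]$ vanishing at $0$, with the Lévy metric. It is separable, and convergence in it means convergence at $1$ and at all continuity points of the limit. Let $\mathcal N_T$ be the set of particles alive at time $T$, and let $Z_u(t)$ be the position of the time-$t$ ancestor of $u$. Put
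$$Z_u^T(s)=\frac{Z_u(sT)-\mathbf 1}{T},\qquad N_T(F)=\#\{u\in\mathcal N_T:Z_u^T\in F\}\quad(F\subset E^d).$$

A *path* is a coordinatewise nondecreasing càdlàg function on a compact interval. It takes values in $O$, except that it may start at $0$. *Polygonal* means continuous with finitely many linear pieces. Define
$$\ell(a,v)=2\sqrt{2av}-a-v,\qquad L(z,v)=\sum_i\ell(r_i(z),v_i),$$
$$\Phi(f;s,t)=\int_s^t\Big(2\sum_i\sqrt{2r_i(f)\dot f_i}-R(f)\Big),\qquad G(f;s,t)=\Phi(f;s,t)-|f(t)-f(s)|.$$
We call $G$ the *gain*. For absolutely continuous $f$ it equals $\int_s^t L(f,\dot f)$.

A path on $[0,h]$ with $f(0)=0$ is *viable* if $\int_0^hR(f)<\infty$ and $G(f;0,t)\ge0$ for all $t$. It is *regular* if it is polygonal, starts in direction $\theta^*$, and has $G(f;0,t)>0$ for all $t>0$. Let $\mathcal V\subset E^d$ be the set of viable paths on $[0,1]$, and set
$$K(f)=G(f;0,1)\quad\text{if }f\in\mathcal V,\qquad K(f)=-\infty\quad\text{otherwise}.$$

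### 1.2 Previous results

For the CR rule, $G$ is the functional $\tilde K$ of [1], and viability is the condition $\tilde K(f,0,\cdot)\ge0$. Indeed, with the conventions of [1], that condition fails if $\int R(f)=\infty$ or if a coordinate vanishes on an interval.

The rate function $K_{\rm CR}$ of [1] equals $K$, except that it is set to $0$ on *critical* paths. These are the viable paths whose gain vanishes at some positive time or has no positive derivative at $0$.

Theorem 1.1 of [1] states the bounds (2) below for the CR rule, with $K_{\rm CR}$ in place of $K$, for sets on which $\sup K_{\rm CR}\ne0$. The authors ask whether an open set can have $\sup K_{\rm CR}=0$. They leave aside other rules, higher dimensions and the optimisation of the rate function. I use the statements and numbering of the arXiv text of [1], which I have not compared with the journal text.

Related path results for branching Brownian motion are in [2]. The gap between nonnegative and positive gain also appears in the recent work [3], on a different model with bounded rates. There the upper bound uses paths of nonnegative gain and the lower bound uses paths of positive gain. The resulting local growth rates are matched under an additional continuity condition.

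### 1.3 New results

**Theorem 1.** For every rule in (A) or (B), the set $\mathcal V$ is compact and $K$ is upper semicontinuous. Almost surely, simultaneously for all closed $F$ and all open $U$ in $E^d$,
$$\limsup_{T\to\infty}\frac1T\log N_T(F)\le\sup_FK,\qquad\liminf_{T\to\infty}\frac1T\log N_T(U)\ge\sup_UK.\tag{2}$$

The main new ingredient is deterministic.

**Theorem 2.** For every rule in (A) or (B), each $f\in\mathcal V$ is a limit of regular paths $g_n$ with $K(g_n)\to K(f)$.

For the CR rule, regular paths have $K_{\rm CR}=K>0$. So **no open set has $\sup K_{\rm CR}=0$**, which answers the question of [1].

**Corollary 3.** For every rule in (A) or (B), the following hold almost surely.

1. The set $\{Z_u^T:u\in\mathcal N_T\}$ converges to $\mathcal V$ in the Hausdorff metric.
2. $T^{-1}\log\#\mathcal N_T\to\Lambda:=\max K$.
3. For each $\varepsilon>0$, the proportion of particles with $|R(Z_u(T))-\Lambda|>\varepsilon$ decays exponentially.

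**Theorem 4.** Consider the CR rule.

(a) $\Lambda$ is the unique $\kappa\in(1,\frac32]$ for which the solution of
$$b'(a)=-\frac1{\rho(a)},\qquad\rho(a)=\frac{1+\kappa a-a/b(a)}{2-a},\qquad b(1)=1\tag{3}$$
exists on $[1,2)$ with $\rho$ strictly increasing and bounded.

(b) Almost surely,
$$\max_{u\in\mathcal N_T}R(Z_u(T))\longrightarrow\rho^*:=\inf_w\frac{w\coth(w/2)-1}{1-w^2/(2\sinh^2(w/2))},$$
where $w>0$ ranges over the values that make the denominator positive.

Numerically, $\Lambda\approx1.44$ and $\rho^*\approx6.05$; these decimals are not used in any proof. Thus a typical rectangle with long side $s$ has short side $s^{\Lambda+o(1)}$. The largest such exponent in the population tends to $\rho^*$.

Section 7 gives two sharpness results. The upper bound in (2) is false with $K_{\rm CR}$, so the change of rate function is necessary. Also, under (1) alone there may be no deterministic rate function at all.

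The proofs use no result of [1]. Lemma 5(b) extends its Lemma 4.1, and the idea of turning slowly away from the diagonal comes from its Section 5.2. Lemma 8 adapts the inward-pointing argument of state-constrained control [4]. Additive martingales and embedded branching processes are used as in the classical work [5, 6].

## 2. Preliminaries

For $\lambda>-1$ put $\phi(\lambda)=\frac2{1+\lambda}-1$. For $\lambda\in(-1,\infty)^d$ put $H(z,\lambda)=\sum_ir_i(z)\phi(\lambda_i)$. We have
$$\ell(a,v)=\inf_{\lambda>-1}\{a\phi(\lambda)+\lambda v\},\tag{4}$$
and $\lambda$ attains the infimum when $v=2a/(1+\lambda)^2$. Hence, for a constant vector $\lambda$,
$$G(f;s,t)\le\lambda\cdot(f(t)-f(s))+\int_s^tH(f,\lambda).\tag{5}$$
Here the singular part of $df_i$ has coefficient $-1$ on the left and $\lambda_i>-1$ on the right. Since $H(\cdot,\mathbf 1)=0$, we get $G(f;s,t)\le|f(t)-f(s)|$.

We also use the following elementary facts.

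* The function $G(f;s,\cdot)$ is càdlàg with only downward jumps, so it attains its minimum on compact intervals.
* The rescaling $f\mapsto cf(\cdot/c)$ multiplies gains by $c$.
* $L(z,v)\le R(z)=L(z,2r(z))$. A path ending at $z$ can therefore be *prolonged* by a short segment of velocity $2r(z)$, along which the gain increases.
* For $z$ and $z+y$ in a compact subset of $O$,
$$|L(z+y,v)-L(z,v)|\le C|y|(1+\sqrt{|v|}).\tag{6}$$

**Lemma 5.** Under (1) there is a constant $M>1$ with the following properties.

(a) Every viable path satisfies $t/M\le f_i(t)\le Mt$.

(b) Almost surely, for all large $n$, the coordinates, birth time and splitting time of every particle of generation $n$ lie in $[n/M,Mn]$.

*Proof.* Put $\eta=1/128$. Choose $m$ so that $p_i(z)\le\eta/d$ whenever $z_i>m\min_jz_j$.

(a) Put $A=\int_0^tR(f)$, $B=\sum_i\int_0^t\sqrt{r_i(f)\dot f_i}$, $\sigma=|f(t)|$ and $\mu=\min_if_i(t)$. Viability and Cauchy–Schwarz give
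$$2\sqrt{A\sigma}\le A+\sigma\le2\sqrt2\,B\le2\sqrt{2A\sigma}.$$
So $\sigma/8\le A\le8\sigma$ and $B\ge\sqrt{A\sigma/2}$.

Split the $i$th integral in $B$ according to whether $f_i\le m\mu$. Cauchy–Schwarz gives $B\le\sqrt{dm\mu A}+\sqrt{\eta A\sigma}$. Hence $\mu\ge\sigma/(4dm)$. Thus $f$ stays in a fixed cone on which $R$ is bounded, so $R_0t\le A\le Ct$. This proves (a).

(b) Along a fixed line of descent the jump sizes are independent Exp(1) variables. The lifetimes are independent Exp(1) variables divided by the current value of $R$.

Call a step *bad* if its size is below $\eta$, or if it is made in a coordinate with $z_i>m\min_jz_j$. Given the past, a step is bad with probability at most $2\eta$. So at least half of the first $n$ steps are bad with probability at most $2^n(2\eta)^{n/2}=4^{-n}$. Otherwise some coordinate receives at least $n/(2d)$ good steps. Just before the last of these, that coordinate is at least $\eta n/(2d)$, and therefore every coordinate is at least $\eta n/(2dm)$.

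For large $C$ and $n\ge2$, a sum of $n+1$ independent Exp(1) variables exceeds $Cn$ with probability at most $4^{-n}$. A sum of $\lfloor n/2\rfloor$ of them is below $n/C$ with probability at most $4^{-n}$.

Take a union bound over the $2^n$ lines and apply Borel–Cantelli. This gives both bounds on coordinates and the upper bound on times. It also bounds $R$ in generations $\lceil n/2\rceil,\dots,n$, which gives the lower bound on times. ∎

In particular, the process does not explode. For large $t$, all particles alive at time $t$ have coordinates in $[t/M^2,M^2t]$. Define
$$\Gamma=\{f\in E^d:t/M^2\le f_i(t)\le M^2t\text{ for all }i,t\}.$$
By Helly's theorem $\Gamma$ is compact, and every sequence of rescaled particle paths with $T\to\infty$ has a subsequence converging to a point of $\Gamma$. Therefore, almost surely,
$$\text{every open set containing }\Gamma\text{ contains all the }Z_u^T\text{ for large }T.\tag{7}$$

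**Lemma 6.** Let $f$ be a path on $[a,h]$ with $f(a)\in O$. Let $f^\pi$ be its polygonal interpolation along a partition $\pi=(t_j)$. As the mesh tends to $0$, we have $\Phi(f^\pi;a,\cdot)\to\Phi(f;a,\cdot)$ uniformly, and
$$\sum_{j}\sum_i\ell\Big(\int_{t_{j-1}}^{t_j}r_i(f),\ f_i(t_j)-f_i(t_{j-1})\Big)\longrightarrow G(f;a,h).$$

*Proof.* Let $\bar r_i$ be the step function formed by the averages of $r_i(f)$ over the intervals of $\pi$. Almost everywhere, $f^\pi\to f$, $\dot f^\pi\to\dot f$ and $\bar r_i\to r_i(f)$. The functions $(r_i(f^\pi)\dot f_i^\pi)^{1/2}$ and $(\bar r_i\dot f_i^\pi)^{1/2}$ are bounded in $L^2$. So both converge in $L^1$ to $(r_i(f)\dot f_i)^{1/2}$. Finally, $R(f^\pi)\to R(f)$ in $L^1$ by bounded convergence. ∎

## 3. The upper bound

**Lemma 7.** Let $f\in\Gamma$, let $t>0$ be either $1$ or a continuity point of $f$, and let $q>G(f;0,t)$. There is an open set $U\ni f$ such that:

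(i) $G(g;0,t)<q$ for all $g\in U\cap\Gamma$;

(ii) almost surely, for large $T$, the particles counted by $N_T(U)$ have at most $e^{qT}$ distinct ancestors at time $tT$.

*Proof.* Fix $q'\in(G(f;0,t),q)$. For $0=t_0<\dots<t_k=t$ and vectors $\lambda^j\in(-1,\infty)^d$, put
$$S(g)=\sum_{j=1}^k\Big[\lambda^j\cdot(g(t_j)-g(t_{j-1}))+\int_{t_{j-1}}^{t_j}H(g,\lambda^j)\Big].$$
Take $\lambda^1=\mathbf 1$. The first summand is then $|g(t_1)|$, so the singularity of $r$ at the origin plays no role.

Both $|f(t_1)|$ and $G(f;0,t_1)$ are $O(t_1)$. By Lemma 6 and (4), we can choose continuity points $t_1,\dots,t_{k-1}$ of $f$, and vectors $\lambda^2,\dots,\lambda^k$, such that $S(f)<q'$.

By bounded convergence, $S(g)<q'$ for all $g$ in a neighbourhood $U$ of $f$. We can choose $U$ so that this persists under small changes of $t_1,\dots,t_{k-1}$ and the addition of a small constant vector to $g$. Now (i) follows from (5).

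For an integer $n$, let $\lambda_n(s)=\lambda^j$ on $(nt_{j-1},nt_j]$ for $j<k$, and let $\lambda_n(s)=\lambda^k$ for $s>nt_{k-1}$. Put
$$W_s^n=\sum_{u\in\mathcal N_s}\exp\Big(-\int_0^s\lambda_n\cdot dZ_u-\int_0^sH(Z_u,\lambda_n)\Big).$$
A split in direction $i$ changes a particle's contribution, on average, by $\phi(\lambda_{n,i})$ times that contribution. So $W^n$ is a nonnegative local martingale starting at $1$. The maximal inequality and Borel–Cantelli give $\sup_sW_s^n\le e^{(q-q')n}$ for all large $n$.

Take $n=\lfloor T\rfloor$. If $g=Z_u^T\in U$, the ancestor of $u$ contributes $e^{-TS'}$ to $W^n_{tT}$. Here $S'$ is $S(g+\mathbf 1/T)$ computed with the interior nodes $t_jn/T$. For large $T$ we have $S'<q'$, and (ii) follows. ∎

If $f\in\Gamma\setminus\mathcal V$, right-continuity provides a time $t$ as in the lemma with $G(f;0,t)<0$. Taking $q<0$ gives a neighbourhood $U$ that is disjoint from $\mathcal V$ and has $N_T(U)=0$ eventually. If $f\in\mathcal V$, we apply the lemma with $t=1$ and any $q>K(f)$. Part (i) now shows that $\mathcal V$ is compact and that $K$ is upper semicontinuous.

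Given a closed $F$ and a real $q>\sup_FK$, cover $F\cap\Gamma$ by finitely many such neighbourhoods. Together with $F^c$ they cover $\Gamma$. By (7), $N_T(F)=O(e^{qT})$, which is the upper bound in (2). Choosing the neighbourhoods from a countable base and taking $q$ rational gives a single null set for all $F$.

## 4. Approximation by regular paths

### 4.1 Away from the origin

For paths on $[a,h]$ with the same starting point, put
$$\Delta(f,g)=\int_a^h|f-g|+\sup_t|\Phi(f;a,t)-\Phi(g;a,t)|.$$
Suppose that $\Delta(g_n,f)\to0$ and $t_n\to t$, where $t\in(a,h)$ is a continuity point of $f$. By monotonicity,
$$g_n(t_n)\to f(t),\qquad G(g_n;a,t_n)\to G(f;a,t).\tag{8}$$

**Lemma 8.** Let $f$ be a path on $[a,h]$ with $f(a)\in O$ and $G(f;a,\cdot)\ge-k$, where $k\ge0$. For each $\varepsilon>0$ there are $c>0$ and a polygonal path $g$ with $g(a)=f(a)$, $\Delta(f,g)<\varepsilon$, and
$$G(g;a,t)\ge-k+c(t-a)\qquad(a\le t\le h).$$

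*Proof.* Take $a=0$ and put $R_1=\sup R(f)$. By (6) and Cauchy–Schwarz, for small vectors $y$,
$$|G(f+y;s,t)-G(f;s,t)|\le C|y|\sqrt{t-s}.$$
Fix $m$ with $4CR_1\sqrt{h/m}\le R_0/4$, and cut $f$ at the times $s_j=jh/m$. Before piece $j$, for $j=0,\dots,m-1$, insert a segment of velocity $2r(f(s_j))$ and duration $2^j\tau$. Translate all later pieces accordingly in space and time.

For small $\tau$, the gain grows at rate at least $R_0/2$ on each inserted segment. Piece $j$ is displaced by at most $4R_12^j\tau$, so any initial part of it loses at most $R_02^j\tau/4$. This is at most half the gain of the segment just before it.

The new path $\tilde f$, restricted to $[0,h]$, therefore satisfies
$$G(\tilde f;0,t)\ge R_0t/2\quad(t\le\tau),\qquad G(\tilde f;0,t)\ge-k+R_0\tau/4\quad(t\ge\tau).$$
Since $m$ is fixed, $\Delta(\tilde f,f)\to0$ as $\tau\to0$.

Fix a small $\tau$, and let $g$ interpolate $\tilde f$ along a fine partition containing $\tau$. Then $g=\tilde f$ on $[0,\tau]$. For $t\ge\tau$, let $t^+$ be the first node at or after $t$. We have $|g(t)|\le|\tilde f(t^+)|$. So Lemma 6 gives $G(g;0,t)\ge G(\tilde f;0,t^+)-o(1)$, uniformly in $t$, as the mesh tends to $0$. This is eventually at least $-k+R_0\tau/8$. Also $\Delta(g,\tilde f)\to0$. ∎

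Let $\mathcal A$ be the closure in $O$ of the set of endpoints of regular paths of any duration. By scaling, $\mathcal A$ is a cone. It contains $\theta^*$, because $t\mapsto2r(\theta^*)t$ is regular.

**Lemma 9.** (a) Let $g$ be a polygonal path on $[a,h]$ with $g(a)\in\mathcal A$ and $G(g;a,t)\ge c(t-a)$, where $c>0$. There are arbitrarily small $y$ and regular paths ending at $g(a)+y$ whose concatenation with $g+y$ is regular.

(b) Let $f$ be a path in $O$ on $[a,h]$. If $G(f;a,\cdot)$ attains its minimum at a time $s$ with $f(s)\in\mathcal A$, then $f(h)\in\mathcal A$.

*Proof.* (a) By (6), $G(g+y;a,t)\ge(c-C|y|)(t-a)$. Now use the definition of $\mathcal A$.

(b) Restrict $f$ to $[s,h]$, prolong it, and apply Lemma 8 with $k=0$. By (a), the approximating paths lie in $\mathcal A$. By (8), so do the interior points of the prolonging segment. Let these points tend to $f(h)$. ∎

### 4.2 Leaving the origin

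Lemma 8 cannot be applied from time $0$, because the Lipschitz constant of $r$ along a viable path may grow like $1/t$. The structure of (A) and (B) is used here.

**Proposition 10.** For a rule in (A) or (B), every viable path lies in $\mathcal A$ at all positive times.

*Proof for (A).* We find a cone inside $\mathcal A$ and show that excursions from it never have positive gain.

**Step 1: the cone.** For $\theta\in O$ with $|\theta|=1$, put $\beta(\theta)=\sum_i\sqrt{2p_i(\theta)\theta_i}$. Then
$$L(\theta,R(\theta)\theta)=2R(\theta)(\beta(\theta)-1).\tag{9}$$
Order the directions by $\theta_2$. We have $\beta(\theta^*)=\sqrt2$, and $\beta\to0$ at both ends. Let $\theta^-<\theta^*<\theta^+$ be the nearest directions with $\beta=1$. Let $\mathcal C\subset O$ be the cone between them, including its boundary rays. Let $S^-$ and $S^+$ be the remaining open sectors.

Starting at $\theta^*$, solve $\dot z=R(z)\big(z/|z|\pm\eta(-1,1)\big)$. Given a compact interval of directions inside $(\theta^-,\theta^+)$, (9) shows that $L(z,\dot z)>0$ there when $\eta$ is small. The direction moves monotonically at speed at least $c/(1+t)$, so it reaches the end of that interval. Lemma 9(b), scaling and closedness give $\mathcal C\subset\mathcal A$.

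**Step 2: excursions.** Put $\lambda_i^\pm=\sqrt{2p_i(\theta^\pm)/\theta_i^\pm}-1$. Since $\beta(\theta^\pm)=1$,
$$\lambda^\pm\cdot\theta^\pm=0,\qquad H(\theta^\pm,\lambda^\pm)=0.$$
At $\theta^+$ we have $p_1>\theta_1$. So $\lambda_1^+>\lambda_2^+$ and $\phi(\lambda_1^+)<\phi(\lambda_2^+)$. In $S^+$ the value of $\theta_1$ is smaller than at $\theta^+$, and the value of $p_1$ is no smaller. Hence $\lambda^+\cdot z<0$ and $H(z,\lambda^+)\le0$ on $S^+$. The same holds for $\lambda^-$ on $S^-$. By (5), a path lying in $S^\pm$ during $(s,t)$ satisfies
$$G(f;s,t)\le\lambda^\pm\cdot(f(t)-f(s)).\tag{10}$$

**Step 3: the last excursion.** Let $f$ be viable on $[0,h]$. By prolongation, right-continuity and closedness, it suffices to show $f(t)\in\mathcal A$ at interior continuity points $t$. By Step 1 and symmetry, we may assume $f(t)\in S^+$.

Apply Lemma 8 on $[\varepsilon,h]$ with $k=G(f;0,\varepsilon)$. This gives a viable path $\bar f$ that is polygonal and has positive running gain after time $\varepsilon$. By (8), $\bar f(t)\to f(t)$ as $\varepsilon\to0$.

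If $\bar f$ lay in $S^+$ throughout $(\varepsilon,t]$, then (10) and Lemma 5(a) would give
$$0\le G(\bar f;0,t)\le O(\varepsilon)+\lambda^+\cdot\bar f(t).$$
This is false for small $\varepsilon$. So $\bar f$ has a last visit to $\mathcal C$ before $t$, at a time $b\in(\varepsilon,t)$. Put $k_1=\min_{[b,t]}G(\bar f;0,\cdot)>0$.

**Step 4: removing earlier excursions.** Take $a\in(0,\varepsilon)$. Discard the part of $\bar f$ before $a$, and replace the part on $[a,\varepsilon]$ by a fine polygonal interpolation. By Lemmas 5(a) and 6, this lowers the running gain on $[b,t]$ by at most $O(a)$. Next discard the part before the first visit to $\mathcal C$. By (10), this also costs at most $O(a)$.

Finitely many excursions from $\mathcal C$ remain before $b$. Each begins and ends on the same boundary ray, so its gain is at most $0$ by (10). Replace each by motion along that ray with velocity $R(\theta^\pm)\theta^\pm$. By (9), this motion has gain $0$. The change in duration is irrelevant.

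The resulting path stays in $\mathcal C$ until it reaches $\bar f(b)$. After that, its running gain is at least $k_1-O(a)$, which is positive for small $a$. Its running gain starts at $0$, so the minimum is attained in $\mathcal C\subset\mathcal A$. Lemma 9(b) gives $\bar f(t)\in\mathcal A$. Let $\varepsilon\to0$. ∎

*Proof for (B).* We use a clock and coordinates in which the gain is concave. Put $\gamma=1/(1+\alpha)$ and $\zeta(x)=\int_1^xy^{-\alpha}dy$. Reparametrise each path by
$$d\tau=\frac{R(f)\,dt}{\sum_jc_jf_j^{-\alpha}}.$$
This change is invertible and locally bi-Lipschitz away from the origin. In the new clock, $\Phi(f;0,\tau)=\int_0^\tau F_f$, where
$$F_f=\sum_i\Big(2\sqrt{2c_i(\zeta\circ f_i)'}-c_if_i^{-\alpha}\Big).$$
As functions of $\zeta(x)$, both $x$ and $x^{-\alpha}$ are convex, since their derivatives $x^\alpha$ and $-\alpha/x$ are increasing.

Let $f$ be viable on $[0,\tau_1]$ in the new clock. It suffices to show $f(\tau_1)\in\mathcal A$. Lemma 5(a) gives $f_i(\tau)\asymp\tau^\gamma$. Also $0\le\Phi(f;0,\tau)\le2|f(\tau)|$.

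In the new clock, the path $t\mapsto 2r(\theta^*)t$ becomes $f^*(\tau)=c_*\tau^\gamma\theta^*$ for some $c_*>0$. Its gain is $G(f^*;0,\tau)=c_*\tau^\gamma/2$.

For $0<\eta\ll\varepsilon<1$, define $\mu$ and $g$ by
$$\mu(\tau)=\big(1-\varepsilon+\eta\log(\tau/\tau_1)\big)_+,\qquad\zeta(g_i)=(1-\mu)\zeta(f_i^*)+\mu\,\zeta(f_i).$$
With constants independent of $\varepsilon$ and $\eta$,
$$(\zeta\circ f_i^*)'\asymp\tau^{2\gamma-2},\qquad\big|\mu'\,(\zeta(f_i)-\zeta(f_i^*))\big|\le C\eta\tau^{2\gamma-2}.$$
Since $1-\mu\ge\varepsilon$, the function $g$ is nondecreasing for small $\eta$. The two convexity properties, concavity of the square root, and $\sqrt{(x-y)_+}\ge\sqrt x-\sqrt y$ give
$$F_g\ge(1-\mu)F_{f^*}+\mu F_f-C\sqrt\eta\,\tau^{\gamma-1},\qquad|g|\le(1-\mu)|f^*|+\mu|f|.$$
Integrate the first inequality by parts. The term containing $\mu'$ is $O(\eta\tau^\gamma)$, because $0\le\mu'\le\eta/\tau$ and both values of $\Phi$ are $O(\tau^\gamma)$. Therefore
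$$\begin{aligned}G(g;0,\tau)&\ge(1-\mu(\tau))G(f^*;0,\tau)+\mu(\tau)G(f;0,\tau)-C\sqrt\eta\,\tau^\gamma\\&\ge\varepsilon c_*\tau^\gamma/4\end{aligned}$$
for small $\eta$.

The path $g$ equals $f^*$ on an initial interval, and $G(g;0,s)\to0$ as $s\to0$. So for small $s>0$, the minimum of $G(g;0,\cdot)$ on $[s,\tau_1]$ is attained in that initial interval. Lemma 9(b) gives $g(\tau_1)\in\mathcal A$. Finally, $g(\tau_1)\to f(\tau_1)$ as $\varepsilon\to0$. ∎

### 4.3 Proof of Theorem 2

Prolong $f$ and replace it by $f((1+\eta)\,\cdot)/(1+\eta)$. As $\eta\downarrow0$, this converges to $f$ in $E^d$, and its value of $K$ converges to $K(f)$. So we may assume that $f$ is viable on $[0,h]$ for some $h>1$ and is continuous at $1$.

Apply Lemma 8 on $[\varepsilon,h]$ with $k=G(f;0,\varepsilon)$. We get a viable $\bar f$ with $\Delta(\bar f,f)<\varepsilon$ and $G(\bar f;0,t)\ge c\varepsilon$ for $t\ge2\varepsilon$. Since $G(\bar f;0,s)\to0$ as $s\to0$, for small $s>0$ the minimum of $G(\bar f;0,\cdot)$ on $[s,h]$ is attained at some $a\in(0,2\varepsilon)$. Thus $G(\bar f;a,\cdot)\ge0$.

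Apply Lemma 8 again, on $[a,h]$ with $k=0$. We get a path $\hat f$ with $\Delta(\hat f,f)<2\varepsilon$. It is polygonal on $[a,h]$ and satisfies $G(\hat f;a,t)\ge c'(t-a)$.

By Proposition 10, $\hat f(a)=\bar f(a)\in\mathcal A$. Apply Lemma 9(a) to $\hat f|_{[a,h]}$, with $y$ so small that positions and gains change by less than $\varepsilon$. This gives a regular path $g_\varepsilon$.

Its new initial part ends at a point of norm $O(\varepsilon)$. So that part has duration and gain $O(\varepsilon)$, by Lemma 5(a) and (5). Hence there is $\delta_\varepsilon=O(\varepsilon)$ such that, for each fixed $t\in(0,1]$ and small $\varepsilon$,
$$g_\varepsilon(t)=\hat f(t+\delta_\varepsilon)+O(\varepsilon),\qquad G(g_\varepsilon;0,t)=G(\hat f;0,t+\delta_\varepsilon)+O(\varepsilon).$$
By (8), $g_\varepsilon|_{[0,1]}\to f|_{[0,1]}$, and the values of $K$ converge. ∎

## 5. The lower bound

**Lemma 11.** Let $z^k$ be the position in generation $k$ on the line of first children. For a rule in (A) or (B), $z^k/k\to\theta^*$ almost surely.

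*Proof.* The martingale $z^k-\sum_{j<k}p(z^j)$ has increments bounded in $L^2$, so it is almost surely $o(k)$. Every subsequence of the functions $s\mapsto z^{\lfloor ns\rfloor}/n$ on $[0,1]$ therefore has a uniformly convergent subsequence. By Lemma 5(b), each limit $x$ lies in $O$ at positive times. It satisfies $\dot x=p(x)$, $x(0)=0$ and $|x(s)|=s$.

In (A), monotonicity shows that $(x_1(s)-s\theta_1^*)^2$ is nonincreasing. In (B), the functions $x_i^{1+\alpha}/c_i$ all have the same derivative. In both cases $x(s)=s\theta^*$. ∎

**Lemma 12.** Fix $a\in O$, $v\in[0,\infty)^d$ and $\eta,\delta>0$. For every large integer $b$ there is an integer $D$ with the following property. Suppose that $a_i\le r_i\le a_i+\eta$ on the box $x+[0,b(|v|+\delta)]^d$. Let $X$ count the descendants at time $b$ of a particle at $x$ that lie within distance $\delta b$ of $x+bv$. Then
$$\mathbb E[X\wedge D]\ge2\exp\Big(b\Big[\sum_i\ell(a_i,v_i)-(d+1)\eta\Big]\Big).$$

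*Proof.* By monotonicity, every line counted by $X$ stays in the box. Consider a trajectory on $[0,b]$ with $k$ jumps, in directions $i_1,\dots,i_k$ and of sizes $y_1,\dots,y_k$. Sum over the $2^k$ choices of children. The mean density of lines following this trajectory, with respect to the jump times and sizes, is at least
$$e^{-b(|a|+d\eta)}\prod_{j=1}^k2a_{i_j}e^{-y_j}.$$
Hence $\mathbb EX\ge e^{b(|a|-d\eta)}\,\mathbb P(|\xi_b-bv|<\delta b)$, where the coordinates of $\xi$ are independent compound Poisson processes with rates $2a_i$ and Exp(1) jumps.

By Cramér's theorem, this probability is at least $\exp\big(-b\sum_i(\sqrt{2a_i}-\sqrt{v_i})^2-o(b)\big)$. Also $a_i-(\sqrt{2a_i}-\sqrt{v_i})^2=\ell(a_i,v_i)$. So for large $b$, $\mathbb EX$ is at least twice the required bound.

Finally, $X$ is dominated by a Yule process of rate $|a|+d\eta$ at time $b$. Thus $\mathbb E[X-X\wedge D]\le\mathbb E[X^2]/D\to0$ as $D\to\infty$, uniformly in $x$. ∎

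**Lemma 13.** Let $g$ be a polygonal path in $O$ on $[0,h]$, with $h>1$ and $G(g;0,t)\ge ct$ for some $c>0$. For each $\varepsilon>0$ there are $\delta>0$ and a summable sequence $(q_n)$ with the following property.

Start from one particle at any $x$ with $|x-ng(0)|\le\delta n$. With probability at least $1-q_n$, for every $t\in[\frac12,1]$, at least $e^{n(G(g;0,t)-\varepsilon)}$ particles alive at time $nt$ satisfy
$$\sup_{s\le t}|Z_u(ns)/n-g(s)|\le\varepsilon.$$

*Proof.* **Parameters.** Put $\varepsilon'=\min(c,\varepsilon)/2$. Given $\eta>0$, cut $[0,h]$ into finitely many short intervals $J$, on each of which $g$ has constant velocity $v^J$. Choose $a^J\in O$ and $\delta_0>0$ so that $a_i^J\le r_i\le a_i^J+\eta$ within distance $\delta_0$ of $g(J)$. For small $\eta$, the step function
$$l(s)=\sum_i\ell(a_i^J,v_i^J)-(d+1)\eta\qquad(s\in J)$$
satisfies $l\ge L(g,\dot g)-\varepsilon'$ almost everywhere. Put $\delta=\min(\delta_0,\varepsilon)/4$. Choose $b$ and $D$ so that Lemma 12 applies for every $J$.

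**Start.** Run the process until the time $\sigma$ at which it has $\lceil\sqrt n\rceil$ particles. Outside an event of summable probability, every waiting time between splits and every jump up to time $\sigma$ is at most $n^{1/4}$. Then $\sigma$ and all displacements are $O(n^{3/4})$. These particles form stage $0$.

**Selection.** Stage $k$ lives at time $\sigma+kb$. Let $J$ contain $kb/n$. Each particle of stage $k$ selects $X\wedge D$ of the descendants counted in Lemma 12 with $v=v^J$. The selected particles form stage $k+1$. We do this for $k\le n/b$.

Every particle of stage $k$ is within $2\delta n+o(n)$ of $ng(kb/n)$. So for large $n$ the hypothesis of Lemma 12 holds at every step.

Let $Y_k$ be the size of stage $k$. By Hoeffding's inequality, given the past, the event $Y_{k+1}<Y_ke^{bl(kb/n)}$ has probability at most $e^{-c_1Y_k}$. Until this event first occurs,
$$Y_k\ge c_2\sqrt n\,\exp\Big(n\int_0^{kb/n}l\Big)\ge c_2\sqrt n\,\exp\big(nG(g;0,kb/n)-\varepsilon'kb\big)\ge c_2\sqrt n.$$
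Here $c_1,c_2>0$ do not depend on $n$ or $k$. So the probability that it ever occurs is $O(ne^{-c_1c_2\sqrt n})$, which is summable.

**Intermediate times.** Suppose $\sigma+kb\le nt<\sigma+(k+1)b$. Stage $k+1$ has at least $Y_{k+1}/D$ distinct ancestors in stage $k$, and hence at least that many at time $nt$. By monotonicity, their paths lie within $2\delta n+o(n)$ of $ng(\cdot/n)$. The bound on $Y_{k+1}$ completes the proof. ∎

*Proof of the lower bound in Theorem 1.* Let $g$ be regular on $[0,1]$, and prolong it beyond time $1$. For small $a>0$, the path $g(a+\cdot)$ satisfies the hypothesis of Lemma 13. This is because $G(g;0,\cdot)$ is linear with positive slope near $0$ and is bounded away from $0$ afterwards.

Consider the particle of generation $\lfloor n|g(a)|\rfloor$ on the line of first children. By Lemma 11 it is at $ng(a)+o(n)$. By Lemma 5(b), its birth time $\beta_n$ is at most $M|g(a)|n$ for large $n$. The branching property and Borel–Cantelli show that, almost surely, its descendants satisfy the conclusion of Lemma 13 for all large $n$.

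For real $T$, take $n=\lceil T\rceil$ and $t=(T-\beta_n)/n$. Since $g$ is Lipschitz, for large $T$ we obtain at least $\exp\big(n(K(g)-\varepsilon-O(a))\big)$ particles in $\mathcal N_T$ whose rescaled paths are uniformly within $\varepsilon+O(a)$ of $g$.

Let $a,\varepsilon\to0$. For each open $U\ni g$ we get $\liminf T^{-1}\log N_T(U)\ge K(g)$ almost surely. Theorem 2 then gives the lower bound in (2) for each open $U$. Applying it to a countable base gives it for all open sets simultaneously. ∎

## 6. Consequences

### 6.1 Proof of Corollary 3

The upper bound shows that eventually no particle path is at distance at least $\varepsilon$ from $\mathcal V$. Cover $\mathcal V$ by finitely many open $\varepsilon$-balls centred in $\mathcal V$. The lower bound shows that each ball eventually contains a particle path. This proves part 1. Part 2 is (2) with $F=U=E^d$.

For part 3, let $K(f)=\Lambda$. By scaling, every viable path of duration $h$ has gain at most $\Lambda h$. Prolonging $f$ for time $s$ gives
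$$\Lambda+sR(f(1))+o(s)\le\Lambda(1+s),$$
so $R(f(1))\le\Lambda$. Restricting $f$ to $[0,1-s]$ gives
$$\Lambda s\le G(f;1-s,1)\le\int_{1-s}^1R(f)-|f(1)-f(1-)|.$$
So $f$ is continuous at $1$ and $R(f(1))\ge\Lambda$. Thus every maximiser has $R(f(1))=\Lambda$.

By part 1, the endpoints $Z_u^T(1)$ eventually lie in a fixed compact set $Q\subset O$. Consider the closed set $\{f:f(1)\in Q,\ |R(f(1))-\Lambda|\ge\varepsilon/2\}$. By compactness and upper semicontinuity, $\sup K<\Lambda$ on this set. The upper bound in (2) now gives part 3. ∎

### 6.2 Proof of Theorem 4

We use the following verification argument. Let $V$ be $C^1$ and homogeneous of degree $1$ on $O$, with $\partial_iV>-1$ and $H(z,\nabla V)\le\kappa$. By (4) and the chain rule,
$$K(f)\le\kappa+V(f(1))\tag{11}$$
for regular $f$. By Theorem 2, (11) holds for all $f\in\mathcal V$.

Put $v_i=2r_i/(1+\partial_iV)^2$. Suppose that $H(z,\nabla V)=\kappa$ on a closed sector $\mathcal D$ bounded by two rays in $O$. Suppose also that on each of these rays $v$ is tangent or points out of $\mathcal D$.

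From any point of $\mathcal D$, solve $\dot f=v(f)$ backwards by Peano's theorem, following a tangent boundary ray if one is reached. The solution stays in $\mathcal D$. The components of $v$ are bounded above and away from $0$ there, so the solution reaches the origin in finite time. Equality holds in (4) along it. So every point of $\mathcal D$ is the endpoint of a path from $0$ in $\mathcal D$ with
$$G(f;0,t)=\kappa t+V(f(t)).\tag{12}$$

For the CR rule write $z=(x,y)$. We define $V$ for $y\ge x$ and extend it symmetrically. With $\rho=y/x$ and $\nabla V=(a-1,b-1)$,
$$H=\frac{\rho(2-a)-1}a+\frac1b,\qquad\frac{v_2}{v_1}=\frac{a^2}{b^2(2\rho-1)}.\tag{13}$$

**(a), existence of $\kappa$.** For $\kappa\in[1,\frac32]$, solve (3) for as long as $a<2$ and $\rho>0$. This keeps $\frac25\le b\le1$. Differentiation gives
$$Q:=(2-a)\rho'=\rho+\kappa-\frac1b-\frac a{b^2\rho},\qquad Q'=\rho'\Big(1+\frac a{b^2\rho^2}\Big)-\frac2{b^2\rho}-\frac{2a}{b^3\rho^2}.$$
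So $Q'<0$ whenever $Q\le0$, and $Q>0$ whenever $\rho>10$. The conditions "$Q<0$ somewhere" and "$\rho>10$ somewhere" are therefore mutually exclusive. Both are open conditions on $\kappa$.

The first condition holds for $\kappa=1$, since then $Q(1)=0$. Whenever it holds, eventually $\rho'\le-c/(2-a)$, so $\rho$ reaches $0$ before $a=2$.

This does not happen for $\kappa=\frac32$. To see this, put $u=2-a$ and $\underline b=(3+2u+u^2)/6$. Substituting $\underline b$ in the formula for $\rho$ gives
$$\underline\rho=\frac{19+2u-3u^2}{6+4u+2u^2}\ge\frac3{1+u}=-\frac1{\underline b'(a)}.$$
The inequality reduces to $(1-u)(1+10u+3u^2)\ge0$. So $\underline b$ is a subsolution of (3) with $\underline b(1)=1$. Hence $b\ge\underline b$ and $\rho\ge\underline\rho\ge\frac32$.

By connectedness, some $\kappa\in(1,\frac32]$ satisfies neither condition. For that $\kappa$, the solution exists on $[1,2)$ with $Q>0$ and $\rho\le10$.

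**(a), identification.** Let $\kappa$ be any value as in the statement, and extend $b$ and $\rho$ continuously to $a=2$. Boundedness of $\rho$ forces $1/b(2)=\kappa+\frac12$ and $Q(2-)=0$. Hence
$$\rho(2)\big(2\rho(2)-1\big)=4/b(2)^2.\tag{14}$$
Put
$$V(x,y)=\min_{1\le a\le2}\{(a-1)x+(b(a)-1)y\}\le0.$$
The unique minimiser is $a=1$ if $y/x\le\kappa$, is $a=2$ if $y/x\ge\rho(2)$, and otherwise solves $\rho(a)=y/x$. So $V$ is $C^1$ with gradient $(a-1,b-1)$, and it vanishes for $1\le y/x\le\kappa$. By (3) and (13), $H(z,\nabla V)=\min(y/x,\kappa)$. Thus (11) gives $\Lambda\le\kappa$.

Take $\mathcal D=\{\kappa\le y/x\le\rho(2)\}$. On the upper ray $v$ is tangent, by (14). On the lower ray it points outwards, since $1/(2\kappa-1)<\kappa$. In $\mathcal D$ we have $1\le a\le2$ and $1\le1/b\le\kappa+\frac12$, so
$$L(z,v)=\big(\rho-\tfrac12\big)\Big(1-2\big(1-\tfrac1a\big)^2\Big)+\tfrac12-\big(\tfrac1b-1\big)^2\ge\kappa\big(\tfrac32-\kappa\big)\ge0.$$
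The paths in (12) are therefore viable. One that ends on the lower ray has gain $\kappa$ times its duration. Hence $\Lambda=\kappa$, which also proves uniqueness.

**(b).** For $w>0$ put
$$a=w\coth(w/2),\qquad b=\frac{w^2}{2\sinh^2(w/2)},$$
and put $a=b=2$ at $w=0$. Then $wa'=a-b$ and $wb'=b(2-a)$. So
$$\rho(w):=-\frac{a'}{b'}=\frac{a-b}{b(a-2)}=\frac{w^{-1}\sinh w-1}{w\coth(w/2)-2}.$$
In the last fraction, the numerator divided by $w^2$ is increasing. The denominator divided by $w^2$ equals $\sum_{k\ge1}4/(w^2+4\pi^2k^2)$, which is decreasing. Thus $\rho(w)$ increases strictly from $1$ to $\infty$.

Put
$$V(x,y)=\min_{w\ge0}\{(a-1)x+(b-1)y\}.$$
The unique minimiser solves $\rho(w)=y/x$, and $\nabla V=(a-1,b-1)$. This gradient equals $(1,1)$ on the diagonal, so the symmetric extension is $C^1$. By (13), $H(z,\nabla V)=0$.

By the definition of $\rho^*$, we have $V(z)\ge0$ exactly when $R(z)\le\rho^*$. So (11) with $\kappa=0$ gives $R(f(1))\le\rho^*$ for all $f\in\mathcal V$.

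Conversely, take $\mathcal D=\{1\le y/x\le\rho^*\}$. The field $v$ is tangent to the diagonal. For $w>0$, the inequality $-a'/b'\ge1$ gives $a-2\ge2-b>0$. Hence
$$\frac{v_2}{v_1}=\frac{a(a-2)}{b(2-b)}\ge\frac ab>\frac2b\ge\rho(w).$$
So $v$ points outwards on the upper ray. The paths in (12) are viable because $V\ge0$ on $\mathcal D$. By scaling, $\max_{f\in\mathcal V}R(f(1))=\rho^*$. Part 1 of Corollary 3 completes the proof. ∎

## 7. Sharpness

### 7.1 Critical paths must carry their full gain

Take the CR rule. Let $f$ have velocity $(\frac32-\sqrt2)(1,1)$ on $[0,\frac12]$ and velocity $(1,1)$ afterwards. Then $K_{\rm CR}(f)=0$ and $K(f)=\frac12$. Let $g$ be a linear path along the diagonal with $K_{\rm CR}(g)=\frac14$.

Let $F_k$ be the closed set of step functions that are at distance at most $1/k$ from $f$ and have at most $m_k$ jumps in each coordinate. By Theorem 1, we can choose $T_k\to\infty$, and then $m_k$, so that
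$$\mathbb P\big(N_{T_k}(F_k)\ge e^{T_k/3}\big)\ge1-2^{-k}.$$
The set $F=\{f,g\}\cup\bigcup_kF_k$ is closed. Step functions vanish near $0$, so they are not viable. Hence $\sup_FK_{\rm CR}=\frac14$, whereas $\limsup T^{-1}\log N_T(F)\ge\frac13$ almost surely.

So the closed-set bound in the arXiv text of [1] needs $K$ in place of $K_{\rm CR}$.

### 7.2 Condition (1) alone is not sufficient

Take $d=2$ and $R\equiv1$, and call $\max(z_1/z_2,z_2/z_1)$ the *ratio* of $z$. Let $\eta=1/128$ and let $m$ be large. Choose a rule satisfying (1) with two properties:

* at ratios in $[2,m]$, the larger coordinate jumps with probability at most $\eta$;
* at ratios in $[2m,4m]$, we have $p=(\frac12,\frac12)$.

Call a step bad if its size is below $\eta$, or if it increases the larger coordinate from a ratio in $[2,m]$. The estimates in Lemma 5(b) give $n_0$ and $C$, independent of the rule, such that the following holds with probability at least $\frac12$. Every particle of every generation $n\ge n_0$ has coordinates at most $Cn$ and has made fewer than $n/2$ bad steps.

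On this event, suppose that some line first exceeds ratio $m$ in generation $n$. If $n<n_0$, its ratio is at most $Cn_0$. If $n\ge n_0$, the last-good-step argument of Lemma 5(b) shows that both coordinates are at least $\eta n/8$, so its ratio is at most $8C/\eta$. Take $m>\max(Cn_0,8C/\eta)$. Then, with probability at least $\frac12$, no particle ever has ratio above $m$.

On the other hand, let $v=(\frac12,\frac32)$, so that $\sum_i\ell(\frac12,v_i)>0$. To keep particles in the required sector, replace $v$ by $\tilde v=(\frac1{3m},1)$. This also has
$$\sum_i\ell(\tfrac12,\tilde v_i)=\frac2{\sqrt{3m}}-\frac1{3m}>0.$$
Apply Lemma 12 with $a=(\frac12,\frac12)$, velocity $\tilde v$ and small tolerances. With positive probability, two splits put a particle far from the origin and close to the ray through $\tilde v$. Its successively selected descendants, and their boxes in Lemma 12, stay at ratios in $[2m,4m]$. They form a supercritical Galton–Watson process. So with positive probability, for all large $T$, there are particles in the closed set
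$$F=\{f:f_2(1)\ge\tfrac74mf_1(1),\ f_2(1)\ge\tfrac12\}.$$

The open set $U=\{f:f_2(1)>\frac32mf_1(1)\}$ contains $F$, and $N_T(U)=0$ eventually with probability at least $\frac12$. A deterministic rate function satisfying the lower bound in (2) would therefore equal $-\infty$ on $U$. It would then violate the upper bound for $F$. So no deterministic rate function satisfies (2) for this rule.
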